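\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\title{The dyadic local $T(b)$ theorem without stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local $T(b)$ theorem of Auscher, Hofmann, Muscalu, Tao and Thiele bounds a perfect dyadic Calder\'on-Zygmund operator $T$ on $L^2$, once $T$ and $T^*$ have each been tested on one function of mean one for every dyadic interval. We give a short self-contained proof which needs no stopping times and no $T(1)$ theorem. The testing functions are used once, to control the solutions of a linear equation, and these solutions block-diagonalize a self-adjoint operator containing $T$. The only tools are Cauchy-Schwarz, telescoping sums, and linear algebra. A separate short argument, which does use a stopping time, covers the variant with $L^p$ testing conditions.
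\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our aim in this article is to give a simple proof of the two-sided local $T(b)$ theorem of Auscher, Hofmann, Muscalu, Tao and Thiele \cite[Theorem 6.8]{AHMTT}.

That theorem concerns a perfect dyadic Calder\'on-Zygmund operator $T$. It assumes that each dyadic interval $I$ supports functions $b^1_I$, $b^2_I$ of mean one such that $b^1_I$, $Tb^1_I$, $b^2_I$ and $T^*b^2_I$ have bounded $L^2$ averages on $I$, and it concludes that $T$ is bounded on $L^2$. The difficulty is that these testing functions are unrelated from one interval to the next, and that $b^1_I$ may be very large, or have very small mean, on a subinterval of $I$. All the proofs we know of deal with this by stopping times.

We instead change the testing functions. We place $T$ inside the self-adjoint operator
$$ A = \begin{pmatrix} 1 & T^* \\ T & -1 \end{pmatrix} $$
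and consider the $\C^2$-valued functions $u$ for which $Au$ is constant on $I$. The hypothesis implies that every such $u$ obeys a reverse H\"older inequality on $I$. Since the equation for $u$ continues to hold on every subinterval, so does the inequality, and there is never a reason to stop. Moreover, $A$ is block diagonal in the Haar system adapted to these solutions, so there are no off-diagonal terms to estimate.

After fixing notation in Section \ref{notation-sec}, we prove the theorem in Section \ref{main-sec}. No result from harmonic analysis is assumed; we include a proof of the Carleson embedding theorem. Section \ref{lp-sec} is a supplement, not needed for the main theorem. It treats the extension to other exponents which is sketched in \cite{AHMTT} and proved in \cite{AR}, \cite{LV}.

The $T(b)$ theorems of McIntosh and Meyer \cite{McM} and David, Journ\'e and Semmes \cite{DJS} grew out of the $T(1)$ theorem of David and Journ\'e \cite{DJ}. Christ \cite{Ch} proved the first local version, with $L^\infty$ testing conditions. The proof of the $L^2$ version in \cite{AHMTT} reduces to the $T(1)$ theorem and then runs two successive stopping time arguments. It needs a decomposition with special ``buffer'' terms, a truncation lemma for the testing functions, and a commutator estimate. Auscher and Routin \cite[Section 8.1]{AR} gave another proof, based on the algorithm of Beylkin, Coifman and Rokhlin \cite{BCR}. The simplest earlier proof known to us is that of Lacey and V\"ah\"akangas \cite{LV}. It combines the $T(1)$ theorem, two families of stopping cubes, and an inequality for twisted martingale transforms, whose proof appeals to the $T(1)$ theorem again. None of these ingredients appears in Section \ref{main-sec}. For kernels without perfect cancellation, which we do not treat, see \cite{AY}, \cite{AR}, \cite{HM}, \cite{HN}, \cite{MMP}; the first of these works by reduction to the perfect dyadic case.

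Several of our ideas have precedents. Haar systems adapted to a function $b$ are due to Coifman, Jones and Semmes \cite{CJS}. Testing functions defined through a resolvent appear in the solution of the Kato problem \cite{AHLMT}. Block-diagonalizing an operator by means of solutions with prescribed local averages is a known device in numerical analysis: the decomposition in Step 2 below is an indefinite analogue of Owhadi's operator-adapted wavelets \cite{Ow}. Lemma \ref{carleson} is a matrix relative of the summation conditions for reverse H\"older weights of Fefferman, Kenig and Pipher \cite{FKP} and Buckley \cite{Bu}, and the relevance of reverse H\"older conditions to global $T(b)$ theorems is noted at the end of \cite{AHMTT}. The telescoping proofs of Lemmas \ref{embed} and \ref{carleson} follow the Bellman function method of Nazarov, Treil and Volberg \cite{NT}, \cite{NTV}. What is new, as far as we know, is that the local $T(b)$ hypothesis directly controls the system adapted to $A$, and that the theorem follows from this.

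\section{Notation}\label{notation-sec}

We work in the finite model of \cite{AHMTT}. Fix an integer $M \geq 1$. The \emph{dyadic intervals} are $I_0 := [0,2^M]$ and the intervals obtained from it by repeated bisection, down to the \emph{minimal} intervals of length $2^{-M}$. A non-minimal interval $I$ has two children $I_l$, $I_r$, called \emph{siblings}. Sums in the variables $I$, $I'$ always run over non-minimal dyadic intervals. Null sets are ignored.

We write $X \lesssim Y$ or $X = O(Y)$ if $|X| \leq CY$, where $C$ depends only on the constants and exponents in the hypotheses, and in particular not on $M$. We put
$$ [f]_I := \frac{1}{|I|} \int_I f, \qquad \|f\|_{p,I} := |I|^{-1/p} \|f\|_{L^p(I)}. $$
Inner products and adjoints are Hermitian\footnote{In \cite{AHMTT} the pairing is bilinear and $T^*$ is the transpose. To pass between the two conventions, replace $b^2_I$ by its complex conjugate.}. For a matrix $Y$, $|Y| := (\tr Y^*Y)^{1/2}$ is the Hilbert-Schmidt norm.

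\subsection{Perfect dyadic operators}

A \emph{perfect dyadic Calder\'on-Zygmund operator} is an operator $Tf(x) = \int K(x,y) f(y)\,dy$ on $L^2(I_0)$ whose kernel obeys $|K(x,y)| \lesssim 1/|x-y|$, is constant on $I \times J$ whenever $I$ and $J$ are disjoint dyadic intervals, and vanishes\footnote{A further truncation at the largest scale is imposed in \cite{AHMTT}. We do not need it.} on $I \times I$ when $I$ is minimal. The adjoint $T^*$ is of the same type. Two properties follow at once:
\begin{gather}
\text{if $f$ vanishes on $I$, then $Tf$ is constant on $I$;} \label{local} \\
\text{if $f$ is supported on $J$, then $Tf = c_J [f]_J$ on the sibling of $J$,} \label{sibling}
\end{gather}
where $c_J = O(1)$ does not depend on $f$.

Let $S$ be the finite-dimensional space of functions which are constant on each minimal interval, and let $S(I)$ consist of those supported on $I$. The operators $T$ and $T^*$ take values in $S$. Averaging $f$ over the minimal intervals does not change $Tf$, $T^*f$ or any $[f]_I$, and does not increase any $\|f\|_{p,I}$. We may therefore assume that all functions lie in $S$, or in $S^d$ if they are $\C^d$-valued.

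\subsection{Telescoping sums and Carleson sequences}

When a non-minimal interval $I$ is understood, $J$ denotes a child of $I$, and $\E$ denotes the average over the two choices of $J$. If $F_I$ is a number or a matrix for each dyadic interval $I$, we set $(\Delta F)_I := \E F_J - F_I$. For every dyadic interval $Q$ we then have the telescoping identity
\begin{equation}\label{tele}
\sum_{I \subseteq Q} |I| (\Delta F)_I = \sum_{\text{minimal } Q' \subseteq Q} |Q'| F_{Q'} - |Q| F_Q.
\end{equation}
Numbers $\mu_I \geq 0$ form a \emph{Carleson sequence} if $\sum_{I \subseteq Q} |I| \mu_I \lesssim |Q|$ for all $Q$. Given numbers $\mu_I \geq 0$ and a scalar or vector-valued function $f$, we write
\begin{equation}\label{N-def}
\delta_I(f) := \big( \E |[f]_J - [f]_I|^2 \big)^{1/2}, \qquad N_I(f) := \delta_I(f) + \mu_I^{1/2} |[f]_I|.
\end{equation}
The next lemma and its proof are standard (cf.\ \cite{NT}).

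\begin{lemma}[Bessel's inequality and Carleson embedding]\label{embed}
If $\mu$ is a Carleson sequence, then $\sum_I |I| N_I(f)^2 \lesssim \|f\|_2^2$.
\end{lemma}

\begin{proof}
Let $x_I := [f]_I$ and $m_I := 1 + |I|^{-1} \sum_{I' \subseteq I} |I'| \mu_{I'}$, so that $1 \leq m_I \lesssim 1$ and $\E m_J = m_I - \mu_I$. We have $\Delta(|x|^2)_I = \delta_I(f)^2$. By Cauchy-Schwarz, $|x_I|^2 \leq \E(|x_J|^2/m_J) \, \E m_J$, and so
$$ \Delta(|x|^2/m)_I \geq \frac{|x_I|^2}{m_I - \mu_I} - \frac{|x_I|^2}{m_I} \gtrsim \mu_I |x_I|^2. $$
Now apply \eqref{tele} with $Q = I_0$ and $F = |x|^2 + |x|^2/m$.
\end{proof}

\section{Operator-adapted Haar bases, and the local $T(b)$ theorem}\label{main-sec}

\begin{theorem}[Dyadic local $T(b)$ theorem \cite{AHMTT}]\label{main}
Let $T$ be a perfect dyadic Calder\'on-Zygmund operator. Assume that every dyadic interval $I$ supports functions $b^1_I$, $b^2_I$ with $[b^1_I]_I = [b^2_I]_I = 1$ and
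\begin{equation}\label{testing}
\int_I |b^1_I|^2 + |Tb^1_I|^2 + |b^2_I|^2 + |T^*b^2_I|^2 \lesssim |I|.
\end{equation}
Then $\|T\|_{L^2 \to L^2} \lesssim 1$.
\end{theorem}

For $u = (u_1,u_2) \in S^2$ we define
$$ Au := (u_1 + T^*u_2, \ Tu_1 - u_2), \qquad \tilde u := (u_1,-u_2). $$
The operator $A$ is self-adjoint and $\|T\| \leq \|A\|$, so it is enough to prove
\begin{equation}\label{goal}
|\langle Af, f \rangle| \lesssim \|f\|_2^2 \quad \text{for all } f \in S^2.
\end{equation}
Since $\langle T^*u_2, u_1 \rangle - \langle Tu_1, u_2 \rangle$ is purely imaginary, we have
\begin{equation}\label{energy}
\operatorname{Re} \langle Au, \tilde u \rangle = \|u\|_2^2.
\end{equation}

\step{Step 1. New testing functions.}

Let $H(I)$ be the space of those $u \in S(I)^2$ for which $Au$ is constant on $I$. Property \eqref{local} holds for $A$, and therefore these spaces are compatible with restriction:
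\begin{equation}\label{restrict}
\text{if $u \in H(I)$ and $J \subseteq I$ is dyadic, then $u\chi_J \in H(J)$.}
\end{equation}
The following lemma is the only place where $b^1_I$ and $b^2_I$ are used.

\begin{lemma}[Reverse H\"older inequality]\label{rh}
For each $v \in \C^2$ there is exactly one function $B_I v \in H(I)$ with mean $v$ on $I$. It depends linearly on $v$, and
$$ \|B_I v\|_{2,I} + \|A B_I v\|_{2,I} \lesssim |v|. $$
\end{lemma}

\begin{proof}
Let $u \in H(I)$, and let $a = (a_1,a_2)$ be the value of $Au$ on $I$. The function $b := (a_1 b^1_I, a_2 b^2_I)$ has mean $a$ on $I$, and $\|Ab\|_{2,I} \lesssim |a|$ by \eqref{testing}. Hence
$$ |a|^2 = |I|^{-1} \langle Au, b \rangle = |I|^{-1} \langle u, Ab \rangle \lesssim \|u\|_{2,I} |a|. $$
On the other hand, \eqref{energy} gives $\|u\|_{2,I}^2 \leq |a| \, |[u]_I|$. Together these yield
$$ |a| \lesssim \|u\|_{2,I} \lesssim |[u]_I|. $$
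This is the stated bound, and it shows that the linear map $u \mapsto [u]_I$ from $H(I)$ to $\C^2$ is injective. Finally, $H(I)$ is the preimage of the two-dimensional space of constants under the linear map $u \mapsto \chi_I Au$ of $S(I)^2$ to itself. Thus $\dim H(I) \geq 2$, and $u \mapsto [u]_I$ is bijective.
\end{proof}

For a child $J$ of $I$, define the $2 \times 2$ matrix $R_J$ by $R_J v := [B_I v]_J$. By \eqref{restrict} and uniqueness,
\begin{equation}\label{refine}
B_I v = B_{I_l} R_{I_l} v + B_{I_r} R_{I_r} v.
\end{equation}
For the rest of this section, $N_I$ is defined by \eqref{N-def} with
$$ \mu_I := \E |R_J - 1|^2. $$

\step{Step 2. Block diagonalization.}

Let $f \in S^2$, and put
$$ f_0 := B_{I_0} [f]_{I_0}, \qquad d_I := B_{I_l} [f]_{I_l} + B_{I_r} [f]_{I_r} - B_I [f]_I. $$
For a minimal interval $I$ we have $B_I v = v \chi_I$, so by telescoping $f = f_0 + \sum_I d_I$.

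Each $d_I$ is supported on $I$ and has mean zero. By \eqref{local} and the definition of the spaces $H$, the function $Ad_I$ is constant on each child of $I$ and on each dyadic interval disjoint from $I$. Hence $\langle Ad_I, d_{I'} \rangle = 0$ if $I' \neq I$ and $|I'| \leq |I|$, and by self-adjointness this holds for all $I' \neq I$. Since $Af_0$ is constant, we also have $\langle Af_0, d_I \rangle = 0$ for all $I$. Therefore
\begin{equation}\label{diagonal}
\langle Af, f \rangle = \langle Af_0, f_0 \rangle + \sum_I \langle Ad_I, d_I \rangle.
\end{equation}
The first term is $O(\|f\|_2^2)$ by Lemma \ref{rh}. For the others, we use \eqref{refine} to write
$$ d_I = B_{I_l} w_{I_l} + B_{I_r} w_{I_r}, \qquad w_J := ([f]_J - [f]_I) - (R_J - 1)[f]_I, $$
and note that $|w_J| \lesssim N_I(f)$. For any children $J$, $J'$ of $I$ we have
$$ |\langle A B_J w_J, B_{J'} w_{J'} \rangle| \lesssim |I| \, |w_J| \, |w_{J'}|, $$
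by Lemma \ref{rh} if $J = J'$, and by \eqref{sibling} for $T$ and $T^*$ if $J \neq J'$. Thus \eqref{diagonal} gives
\begin{equation}\label{reduced}
|\langle Af, f \rangle| \lesssim \|f\|_2^2 + \sum_I |I| N_I(f)^2.
\end{equation}

\step{Step 3. The Carleson condition.}

\begin{lemma}\label{carleson}
The numbers $\mu_I = \E |R_J - 1|^2$ form a Carleson sequence.
\end{lemma}

\begin{proof}
Let $W_I$ be the Hermitian matrix with $v^* W_I v = \|B_I v\|_{2,I}^2$, and let $P_I := W_I^{-1}$. By Cauchy-Schwarz and Lemma \ref{rh} we have $1 \leq W_I \lesssim 1$ as quadratic forms, and so $0 \leq P_I \leq 1$. Taking means and then norms in \eqref{refine}, we get
$$ \E R_J = 1, \qquad \E R_J^* W_J R_J = W_I. $$
Put $Y_J := R_J P_I - P_J$. Expanding the product and using these two identities, we find
$$ \E Y_J^* W_J Y_J = P_I W_I P_I - 2P_I + \E P_J = (\Delta P)_I. $$
Thus $(\Delta P)_I$ is positive semi-definite, and since $W_J \geq 1$,
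$$ \Delta(\tr P)_I \geq \E |Y_J|^2. $$
A product of two positive semi-definite matrices has non-negative trace, so we also have
$$ \Delta(\tr P^2)_I = \E |P_J - P_I|^2 + 2 \tr \big( P_I (\Delta P)_I \big) \geq \E |P_J - P_I|^2. $$
Since $R_J - 1 = (Y_J + P_J - P_I) W_I$, it follows that
$$ \mu_I \lesssim \Delta(\tr P + \tr P^2)_I. $$
As $0 \leq \tr P + \tr P^2 \leq 4$, the lemma follows from \eqref{tele}.
\end{proof}

By Lemmas \ref{embed} and \ref{carleson}, the estimate \eqref{reduced} implies \eqref{goal}. This proves Theorem \ref{main}. \qed

\medskip

The proof applies without change to dyadic cubes in $\R^n$ and perfect kernels of size $O(|x-y|^{-n})$, with sums and averages taken over the $2^n$ children. The choice $b^1_I = b^2_I = \chi_I$ gives the dyadic local $T(1)$ theorem with $L^2$ testing conditions as a special case.

\section{An alternate argument, and other exponents}\label{lp-sec}

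Lemma \ref{rh} is tied to $L^2$. For other exponents we keep the given testing functions and use a stopping time, but the $T(1)$ theorem and the twisted martingale transforms can still be avoided. This section relies only on Section \ref{notation-sec}.

\begin{theorem}[$L^p$ testing conditions]\label{lp}
Let $1 < p,q \leq \infty$, with dual exponents $p'$, $q'$. Theorem \ref{main} remains true if \eqref{testing} is replaced by
\begin{equation}\label{testing-p}
\|b^1_I\|_{p,I} + \|Tb^1_I\|_{q',I} + \|b^2_I\|_{q,I} + \|T^*b^2_I\|_{p',I} \leq C_0.
\end{equation}
\end{theorem}

The stopping time in Step 1 and the bound \eqref{wbp} are as in \cite{AHMTT}, \cite{LV}, and \eqref{bcr} is the algorithm of \cite{BCR} with adapted averages, as in \cite{AR}. The saving is in Step 3, where each term is bounded separately by means of a single Carleson sequence.

\step{Step 1. Selecting the testing functions.}

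Let $L > C_0$ be large. We attach a function $\beta_I$ to every dyadic interval, from the top down. Call $I_0$ a stopping interval and put $\beta_{I_0} := b^1_{I_0}$. For a child $J$ of $I$, put $\beta_J := \beta_I$ if
\begin{equation}\label{keep}
|[\beta_I]_J| \geq 1/2, \qquad \|\beta_I\|_{p,J} \leq L, \qquad \|T\beta_I\|_{q',J} \leq L.
\end{equation}
Otherwise call $J$ a stopping interval and put $\beta_J := b^1_J$.

Let $Q$ be a stopping interval. Each maximal stopping interval strictly inside $Q$ violates \eqref{keep} with $\beta_I = b^1_Q$. Let $U$ be the union of those which violate the first condition, and $V$ the union of the rest. By H\"older's inequality,
$$ \frac{|Q|}{2} \leq \Big| \int_{Q \setminus U} b^1_Q \Big| \leq C_0 |Q|^{1/p} |Q \setminus U|^{1/p'}, $$
so $|Q \setminus U| \geq 2\eps |Q|$ with $2\eps := (2C_0)^{-p'}$. By Chebyshev's inequality $|V| \leq 2(C_0/L)|Q|$, which is at most $\eps |Q|$ if $L$ is large. Thus $|U \cup V| \leq (1-\eps)|Q|$. Summing a geometric series, we see that the stopping intervals inside any dyadic interval $Q'$ have total length at most $|Q'|/\eps$.

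Construct $\gamma_I$ from the $b^2_I$ in the same way, with $(T^*,q,p')$ in place of $(T,p,q')$. For every $I$ we then have
\begin{equation}\label{good}
\begin{gathered}
|[\beta_I]_I|, \ |[\gamma_I]_I| \geq 1/2, \\
\|\beta_I\|_{p,I} + \|T\beta_I\|_{q',I} + \|\gamma_I\|_{q,I} + \|T^*\gamma_I\|_{p',I} \lesssim 1.
\end{gathered}
\end{equation}
Call a non-minimal interval \emph{irregular} if one of its children is a stopping interval in either construction, and \emph{regular} otherwise. The irregular intervals inside any $Q$ have total length $O(|Q|)$. Set
$$ \Phi_I := (\beta_I, \ \gamma_I, \ \overline{\gamma_I}\, T\beta_I, \ \overline{\beta_I}\, T^*\gamma_I), \qquad
\mu_I := \begin{cases} \delta_I(\Phi_I)^2 & \text{if $I$ is regular,} \\ 1 & \text{if $I$ is irregular.} \end{cases} $$
The numbers $F_I := |[\Phi_I]_I|^2$ are $O(1)$ by \eqref{good} and H\"older's inequality. For regular $I$ we have $\Phi_J = \Phi_I$ for both children, and so $\mu_I = (\Delta F)_I$. For irregular $I$ we have $\mu_I = (\Delta F)_I + O(1)$. Hence $\mu$ is a Carleson sequence by \eqref{tele}. We now define $N_I$ using this sequence.

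\step{Step 2. Expanding the operator.}

The functions $e_I := \beta_I \chi_I / [\beta_I]_I$ and $e'_I := \gamma_I \chi_I / [\gamma_I]_I$ have mean one on $I$. By \eqref{local},
\begin{equation}\label{uncut}
\langle Te_I, h \rangle = \langle T\beta_I, h \rangle / [\beta_I]_I \quad \text{if $h \in S(I)$ has mean zero.}
\end{equation}
We claim that
\begin{equation}\label{wbp}
|\langle Te_Q, e'_{Q'} \rangle| \lesssim |Q| \quad \text{if $Q$ and $Q'$ are equal or are siblings.}
\end{equation}
For siblings this follows from \eqref{sibling}. For $Q = Q'$, write the inner product as $\langle Te_Q, e'_Q - b^2_Q \rangle + \langle e_Q, T^*b^2_Q \rangle$, apply \eqref{uncut} to the first term, and use H\"older's inequality with \eqref{testing-p} and \eqref{good}.

Given $f, g \in S$, put $f_I := [f]_I e_I$, $g_I := [g]_I e'_I$, and
$$ \Gamma_I := \langle T(f_{I_l} + f_{I_r}), g_{I_l} + g_{I_r} \rangle - \langle Tf_I, g_I \rangle. $$
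By \eqref{sibling}, the two cross terms in $\Gamma_I$ equal $\langle T(f\chi_{I_l}), g\chi_{I_r} \rangle$ and $\langle T(f\chi_{I_r}), g\chi_{I_l} \rangle$. Their sum over $I$ is $\langle Tf, g \rangle$, because the products of siblings partition the complement of the minimal diagonal squares. The other terms telescope, and $\langle Tf_I, g_I \rangle = 0$ for minimal $I$. Hence
\begin{equation}\label{bcr}
\langle Tf, g \rangle = \langle Tf_{I_0}, g_{I_0} \rangle + \sum_I \Gamma_I.
\end{equation}
The first term is $O(\|f\|_2 \|g\|_2)$ by \eqref{wbp}. By Cauchy-Schwarz and Lemma \ref{embed}, it remains to prove
\begin{equation}\label{one-term}
|\Gamma_I| \lesssim |I| N_I(f) N_I(g).
\end{equation}

\step{Step 3. Estimating a single term.}

If $I$ is irregular then $\mu_I = 1$, so the means of $f$ on $I$ and its children are $O(N_I(f))$, and likewise for $g$. In this case \eqref{one-term} follows from \eqref{wbp}.

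Let $I$ be regular, and write $\beta$, $\gamma$ for the functions shared by $I$ and its children. The function $d := f_{I_l} + f_{I_r} - f_I$ is a linear combination of $e_{I_l}$ and $e_{I_r}$ with mean zero, so
$$ d = \sigma (e_{I_l} - e_{I_r}), \qquad \sigma = [f]_{I_l} - \frac{[\beta]_{I_l}}{[\beta]_I} [f]_I. $$
Here $|\sigma| \leq \delta_I(f) + 2\delta_I(\beta) |[f]_I| \lesssim N_I(f)$. In the same way $d' := g_{I_l} + g_{I_r} - g_I$ equals $\tau (e'_{I_l} - e'_{I_r})$ with $|\tau| \lesssim N_I(g)$. Now
$$ \Gamma_I = \langle Td, d' \rangle + \langle Tf_I, d' \rangle + \langle d, T^*g_I \rangle. $$
The first term is $O(|I| |\sigma| |\tau|)$ by \eqref{wbp}. By \eqref{uncut}, the second equals
$$ \frac{|I| \, [f]_I \, \overline{\tau}}{2[\beta]_I} \left( \frac{[\overline{\gamma}\, T\beta]_{I_l}}{[\overline{\gamma}]_{I_l}} - \frac{[\overline{\gamma}\, T\beta]_{I_r}}{[\overline{\gamma}]_{I_r}} \right). $$
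Inside the parentheses the numerators are $O(1)$ and the denominators have modulus at least $1/2$, by \eqref{good}. The difference is therefore $O(\delta_I(\overline{\gamma}\, T\beta) + \delta_I(\gamma)) = O(\mu_I^{1/2})$, and the second term is $O(|I| N_I(f) N_I(g))$. The third term is symmetric to the second. This proves \eqref{one-term} and Theorem \ref{lp}. \qed

\medskip

The remark following the proof of Theorem 6.8 in \cite{AHMTT} also allows $p = 1$ or $q = 1$, but these endpoints have to be excluded. To see this for $p = 1$, let
$$ Tf := \sum_{I \neq I_0} (-1)^{n(I)} [f]_{I_r} \chi_{I_l}, $$
where $n(I)$ is the number of right children which contain or equal $I$. This is a perfect dyadic Calder\'on-Zygmund operator. Let $b^1_Q$ be the multiple of the indicator of the leftmost minimal subinterval of $Q$ with $[b^1_Q]_Q = 1$, and let $b^2_Q := \chi_Q$. On $Q$ we have $Tb^1_Q = 0$, while the value of $T^*b^2_Q$ at each point is a sum of alternating signs and so has modulus at most $1$. Thus \eqref{testing-p} holds with $p = 1$, any $q$, and $C_0 = 3$. However, orthogonality of the Haar functions gives
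$$ \|T1 - T^*1\|_2^2 = \sum_{I \neq I_0} |I| = (2M-1)|I_0|, $$
so the norm of $T$ is not bounded independently of $M$. The case $q = 1$ follows by taking adjoints.

\end{document}
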